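\documentclass[onecolumn,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator*{\av}{av}

\begin{document}
\title{Random connectivity alone freezes a two-dimensional Heisenberg
antiferromagnet: the sharp threshold for rewired square lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An antiferromagnet (AF) with identical couplings becomes random and frustrated
when extra links are added to its lattice, so it may form a spin glass (SG).
Surungan {\it et al.} [arXiv:1510.03825] simulated Heisenberg spins on a square
lattice with random diagonal links, found no SG phase, and left denser
rewirings open. We consider extra links whose probability decays with distance
as $r^{-\rho}$, with finite mean coordination. For $2<\rho<4$ and any given
temperature, we prove that a sufficiently dense rewiring breaks the rotation
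symmetry. The Edwards--Anderson parameter can be made arbitrarily close to one
while the magnetization at every wave vector is arbitrarily small, and the SG
susceptibility of an $L\times L$ sample grows as $L^{2-o(1)}$. For $\rho\ge4$
the Edwards--Anderson parameter vanishes at every density and positive
temperature. Recent proofs of SG order with power-law interactions treat Ising
spins with Gaussian couplings between all pairs. Our proof uses a
renormalization of mutual information, and needs neither Gaussian couplings
nor random signs.
\end{abstract}

\keywords{Phase transition, Heisenberg spin glasses, rewired lattices,
mutual information}
\maketitle

\section{Introduction}

In a spin glass the spins freeze into directions that depend on the sample
\cite{EA}. The usual models obtain the necessary randomness and frustration
from couplings of both signs. Both ingredients are also present when identical
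AF bonds form an irregular graph with odd loops. Simulations indicate an SG
phase of this kind on scale-free networks \cite{Bartolozzi,SFN} and on
small-world networks \cite{Herrero}, which are effectively infinite
dimensional.

The evidence in two dimensions has been negative. Surungan, Bansawang and Tahir
\cite{Source} joined each site of the square lattice to a random next-nearest
neighbor. They saw no SG transition for Heisenberg spins and called for a study
of larger connectivities. No SG phase was seen for Ising spins on such lattices
either \cite{IsingRewired}.

For couplings of random sign whose variance decays as $r^{-\rho}$, an SG phase
is expected in dimension $d$ when $d<\rho<2d$ \cite{KAS}. Diluted versions of
these models have been simulated for Ising and Heisenberg spins
\cite{Leuzzi,Sharma}. Proofs are very recent. Franz \cite{Franz} established
overlap order in the Gaussian Ising chain, and Okuyama and Ohzeki \cite{OO}
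obtained it in every dimension. Franz, Parisi and Ricci-Tersenghi \cite{FPR}
proved replica symmetry breaking in the chain and announced work on its diluted
version. The proofs in \cite{Franz,FPR} rely on Pei's concavity of the free
energy in the coupling variances, which comes from the Gaussian density and the
Ising gauge symmetry. A rewired antiferromagnet has neither.

The objective of this paper is to show that random connectivity is nevertheless
enough, in the whole range where the Mermin--Wagner mechanism \cite{MW} allows
order. To our knowledge this is the first proof of glassy freezing for a
finite-dimensional Heisenberg antiferromagnet with equal couplings.

We show that $L^{o(1)}$ noisy measurements nearly determine all $L^2$ spins. If
two blocks each had a collective degree of freedom, the links between them
would correlate the two. A measurement of a few blocks removes most
correlations between the others, so it must also reveal their collective
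degrees of freedom. This removal of correlations is the pinning lemma of
\cite{Montanari,RT,CKPZ}. We also use the insensitivity of the disorder law to
one more link, a form of stochastic stability \cite{AC,GG}.

Section II defines the model and the method. Section III states and proves the
results, and Section IV summarizes them and lists what remains open.

\section{Model and Method of Proof}

Unit vectors $\sigma_x\in\mathbb R^3$ occupy $\Lambda=\{0,\dots,L-1\}^2$, with
free boundaries and $N=L^2$. The \emph{native} links are the nearest-neighbor
bonds, with or without one independently chosen diagonal link per site as in
\cite{Source}. Between each pair $x\ne y$ we add an independent Poisson number
$J_{xy}$ of \emph{extra} links, with mean
\begin{equation}
\lambda_{xy}=\frac{D}{R^2}\,\bigl(1+|a_x-a_y|^2\bigr)^{-\rho/2},
\qquad a_x=\lfloor x/R\rfloor,\qquad \rho>2 .
\label{lambda}
\end{equation}
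Here $R\ge1$ is an integer and $a_x$ labels the $R\times R$ cell containing $x$.
The mean number of extra links at a site is at most a constant times $D$.
For $R=1$ the law is translation invariant, and for large $R$ repeated links
are rare. The Hamiltonian of the resulting graph $\Omega$ is
\begin{equation}
H=\sum_{e\in\Omega}h_e,\qquad h_e=\sigma_x\cdot\sigma_y\quad\text{for }e=(x,y).
\end{equation}
Brackets $\langle\cdot\rangle$ denote the Gibbs average at inverse temperature
$\beta$. The symbol $\E$ averages over all randomness, including the spins, and
$\av$ is an arithmetic mean.

The Edwards--Anderson parameter measures the local moment that survives when
only distant spins are held fixed:
\begin{equation}
q_{EA}=\lim_{r\to\infty}\liminf_{L\to\infty}q(r,L),\qquad
q(r,L)=\av_{x\in\Lambda}\E\,\bigl|\E[\sigma_x\mid\Omega,(\sigma_y)_{|y-x|>r}]\bigr|^2 .
\end{equation}
The outer limit exists because $q(r,L)$ decreases in $r$. Reference
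\cite{Source} measures the tensor overlap
$Q=\av_x\sigma_x\otimes\sigma'_x$ of two replicas. Its mean square is
\begin{equation}
U_L=\E\langle|Q|^2\rangle=\av_{x,y}\E\langle\sigma_x\cdot\sigma_y\rangle^2,
\end{equation}
and the SG susceptibility is $\chi_{SG}=NU_L$.

Fix $0<\beta_1\le\beta_2<\infty$ and let $\beta\in[\beta_1,\beta_2]$. Unless
stated otherwise, the constants $c,C>0$ depend only on $\rho,\beta_1,\beta_2$.

We first write the weight of a link as a bilinear form. Let
$g(\sigma)=\sigma^{i_1}\cdots\sigma^{i_k}$ be a random monomial, where $k$ is
Poisson with mean $3\beta$ and the indices are independent and uniform in
$\{1,2,3\}$. Let $\phi(\sigma)$ be the function $g\mapsto g(\sigma)$, regarded
as a vector in $L^2$ of the law of $g$. With $[u,v]=\E_g(-1)^ku(g)v(g)$ we have
\begin{equation}
\psi_e:=[\phi(\sigma_x),\phi(\sigma_y)]=e^{-3\beta-\beta h_e}.
\end{equation}
On the closed convex hull $\mathcal K$ of the vectors $\phi(\sigma)$ we have
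$|u(g)|\le1$ and $e^{-4\beta}\le[u,v]\le1$. Moreover,
\begin{equation}
\Pr(k>k_0)\le e^{3\beta}2^{-k_0},\qquad
\#\{\text{monomials of degree}\le k_0\}\le(k_0+1)^3 .
\label{trunc}
\end{equation}
Hence, for $\delta\le1/2$, the set $\mathcal K$ contains a $\delta$-net of at
most $e^{C/\delta}$ points. To \emph{round} a vector means to replace it by a
nearest point of this net.

Given data $\mathcal D$ and a set of sites $B$, define
\begin{equation}
m_x(\mathcal D)=\E[\phi(\sigma_x)\mid\mathcal D],\qquad
\Delta_B(\mathcal D)=\av_{x\in B}\E\,[m_x(\mathcal D),m_x(\mathcal D)]-e^{-4\beta},
\end{equation}
and write $\|u\|_B^2=\av_{x\in B}\E|u_x|^2$. Then
\begin{align}
\av_{x\in B}\E\bigl|\sigma_x-\E[\sigma_x\mid\mathcal D]\bigr|^2
&\le \beta^{-1}e^{4\beta}\Delta_B(\mathcal D),\label{mmse}\\
|\Delta_B(\mathcal D)-\Delta_B(\mathcal D')|
&\le2\|m(\mathcal D)-m(\mathcal D')\|_B .\label{lip}
\end{align}
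The first bound follows from $e^{-\beta h}\ge e^{-\beta}(1+\beta(1-h))$, with
$h$ the scalar product of two conditionally independent copies of $\sigma_x$.
The second follows from $|[u,v]|\le|u||v|$. Since the form is indefinite,
$\Delta_B$ need not decrease when data are added.

A \emph{probe} of $B$ consists of a uniform site $x\in B$, a random monomial
$g$, and a random sign with mean $g(\sigma_x)$. A \emph{reading} is a list of
probes of bounded length. Its length, sites and monomials are chosen
independently of $(\Omega,\sigma)$. Separately drawn readings are independent
of each other and of $\Omega$, given $\sigma$. A reading of at most $k$ probes
carries at most $k$ nats of information about $\sigma$. A \emph{$t$-sample} of
$B$ is a list of independent probes of $B$ whose length is uniform in
$\{0,\dots,t-1\}$.

The following form of the pinning lemma says that a small amount of information
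adds little to a $t$-sample. We write $I$ for mutual information.

\begin{lemma}\label{robust}
Let $X$ be a $t$-sample of $B$, independent of the data $F$ given $\sigma$. Let
$W$ be any random variable with $I(W;\sigma\mid F,X)\le b$, where $b\ge1$. Then
$\|m(F,X,W)-m(F,X)\|_B\le2(b/t)^{1/4}$.
\end{lemma}

\begin{proof}
Put $P(\mathcal D)=\|m(\mathcal D)\|_B^2\in[0,1]$. Adding data increases $P$ by
the squared norm of the change in $m$. Draw $k$ new probes $Z_1,\dots,Z_k$ of
$B$. Pinsker's inequality for the sign in $Z_{i+1}$ gives
\[
P(F,X,Z_{\le i},W)-P(F,X,Z_{\le i})\le2I(W;Z_{i+1}\mid F,X,Z_{\le i}).
\]
By the chain rule the right sides sum over $0\le i<k$ to at most $2b$. Hence
$P(F,X,W)\le P(F,X,Z_{\le k})+2b/k$. Since the length of $X$ is uniform,
telescoping gives $P(F,X,Z_{\le k})-P(F,X)\le k/t$. Take
$k=\lceil\sqrt{bt}\,\rceil$.
\end{proof}

\section{Results and Discussion}

\begin{theorem}[Freezing]\label{main}
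Let $2<\rho<4$ and $0<\varepsilon<1$. There is
$D_0=D_0(\rho,\beta_1,\beta_2,\varepsilon)$ such that the following hold for
all $D\ge D_0$, $R\ge1$ and $\beta\in[\beta_1,\beta_2]$.

(a) $q_{EA}\ge1-\varepsilon$. Almost surely the infinite graph has a Gibbs
state that is not rotation invariant.

(b) $U_L\ge\exp(-C\sqrt{\ln L}\,\ln\ln L)$ for large $L$. In particular
$\chi_{SG}=L^{2-o(1)}$.
\end{theorem}

\begin{theorem}[Small magnetization]\label{magn}
Let $D\ge1$ and $R\ge2$, and let $L$ be a multiple of $R$. For any
deterministic complex numbers $|\eta_x|\le1$,
\[
\E\,\Bigl|\av_x\eta_x\sigma_x\Bigr|^2\le C\,(D^{-1/4}+R^{-2}).
\]
\end{theorem}

\begin{theorem}[No freezing]\label{none}
(a) If $\rho\ge4$ or $D=0$, then $q_{EA}=0$ at every positive temperature. If
$\rho>4$ or $D=0$, then $U_L$ decays at least as a power of $L$.

(b) For any $\rho>2$, $D$ and $R$, at high enough temperature $q_{EA}=0$ and
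$\chi_{SG}$ is bounded.
\end{theorem}

Thus for $2<\rho<4$ and large $D$ and $R$ there is a phase transition at finite
temperature. In the regime of Theorem~\ref{main} the spins are almost
completely frozen, yet no N\'eel, spiral or other preassigned pattern has
appreciable weight. Theorem~\ref{none} uses standard methods. It shows that the
threshold $\rho=4$ is sharp, and its case $D=0$ confirms the numerical
conclusion of \cite{Source}.

\subsection{Replacing local probes by distant ones}

Let $1/\delta\ge2$ and $S$ be powers of two. Consider $K\ge1/\delta$ disjoint
squares of side $\ell$, called blocks, such that
\begin{equation}
\lambda_{xy}\,\ell^4\ge S\qquad\text{whenever $x$ and $y$ lie in different blocks.}
\label{dense}
\end{equation}
Let $F_1$ consist of $\iota$ independent terms, where $\iota$ is uniform in
$\{0,\dots,\delta^{-7}-1\}$. Each term is a uniformly chosen block together
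with an $S$-sample of it. Let $F=(F_0,F_1)$, where $F_0$ is any separately
drawn reading. Let $X^B_t$ denote a new $t$-sample of $B$. The main step is
that, once $F$ is known, the number of local probes can be halved.

\begin{lemma}\label{half}
If $t$ is a power of two and $\delta^{-7}\le t\le S/2$, then
\[
\av_B\Delta_B(\Omega,F,X_t^B)\le\av_B\Delta_B(\Omega,F,X_{2t}^B)+C\delta^{1/3}.
\]
\end{lemma}

\begin{proof}
In each block write the $2t$-sample as $A=(X,Y)$. Here $X$ is a $t$-sample, and
$Y$ contains either $0$ or $t$ further probes with equal probabilities. For $x$
in that block put
\[
u_x=m_x(\Omega,F,A),\qquad v_x=m_x(\Omega,F,X).
\]
For two sites define
\[
\Gamma_{xy}=[u_x,u_y][v_x,v_y]-[u_x,v_y][v_x,u_y].
\]
We show that $\Gamma$ is small for most pairs, and then on the diagonal.

Choose distinct blocks $B,B'$ uniformly, with samples $A=(X,Y)$ and
$A'=(X',Y')$. Let $e=(x,y)$ be an independent uniform pair in $B\times B'$.
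All conditional laws below are taken at fixed $B,B',e$. The sign $\approx$
means that the norm of the difference has mean at most $C\delta$, the mean
including these choices.

\emph{Step 1: the effect of $F_1$.}
For a moment allow $B'$ to be any block, with a new sample $A'$. Then $(B',A')$
can be generated from one more term of $F_1$, by reducing the length of its
sample modulo $2t$. Successive terms of $F_1$ carry in total at most
$I(A;\sigma\mid\Omega,F_0)\le2t$ nats about $A$. They also raise
$\|m(\Omega,F,A)\|_B^2$ by at most $1$ in total, and the same holds with $X$ in
place of $A$. Average over $\iota$. Imposing $B'\ne B$ costs at most a factor
two, so
\begin{gather}
\av_{B\ne B'}I(A;A'\mid\Omega,F)\le4t\delta^7,\label{pin1}\\
m_x(\Omega,F,A,A')\approx u_x,\qquad m_x(\Omega,F,X,X')\approx v_x .\label{pin2}
\end{gather}
Here and below, each statement for $x$ has a counterpart for $y$.

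\emph{Step 2: a predictor that ignores some links.}
Put $n=\delta^5t$, so that $\delta^{-2}\le n\le S/2$. By (\ref{dense}) we can
build $\Omega$ by adding links $e_1,\dots,e_M$ to an independent graph
$\Omega_0$. Here $M$ is Poisson with mean $2n$, and $e_1,e_2,\dots$ are
independent uniform pairs in $B\times B'$. Let $e'_1,e'_2,\dots$ be further
independent uniform pairs, which are not added as links. Let $\omega$ consist
of $\Omega_0$, $M$ and both sequences. For the spins and the readings,
conditioning on $\omega$ is the same as conditioning on $\Omega$.

One link changes the Gibbs density by a factor between $e^{-2\beta}$ and
$e^{2\beta}$. Comparison with the Gibbs measure of $\Omega_0$ therefore gives
\[
I(\omega;\sigma\mid\Omega_0,F,A)\le I(\omega;\sigma\mid\Omega_0)
\le2\beta\,\E M=4\beta n .
\]
Let $\xi_x$ be the rounding of $m_x(\Omega_0,F,A)$, and let $\xi_y$ be the
rounding of $m_y(\Omega_0,F,A')$. Lemma~\ref{robust} with $W=\omega$ yields
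\begin{equation}
\xi_x\approx u_x .\label{xi}
\end{equation}

Next let $\zeta$ be the rounding of $\phi(\sigma_y)$, and put
$\mathcal A=(\omega,F,A,A')$. The entropy of $\zeta$ is at most $C/\delta$, so
Lemma~\ref{robust}, applied for each fixed $y$, gives
$m_x(\mathcal A,\zeta)\approx m_x(\mathcal A)$. With (\ref{pin2}) and
(\ref{xi}),
\begin{equation}
\E[\psi_e\mid\mathcal A]
\approx\E\bigl[\,[m_x(\mathcal A,\zeta),\zeta]\bigm|\mathcal A\bigr]
\approx[m_x(\mathcal A),m_y(\mathcal A)]\approx[\xi_x,\xi_y].
\label{weight}
\end{equation}

\emph{Step 3: independence with and without a link.}
For $1\le j\le n$, let $W_j$ list the values of $\xi$ at the ends of $e_i$ and
$e'_i$ for all $i<j$. Put $\mathcal C_j=(F,X,X',W_j)$. The entropy of $W_j$ is
at most $Cn/\delta=C\delta^4t$. Since $(\omega,\mathcal C_j)$ is a function of
$\mathcal A$, Lemma~\ref{robust} together with (\ref{pin2}) and (\ref{xi})
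gives
\begin{equation}
\bar\xi_x:=\E[\xi_x\mid\omega,\mathcal C_j]\approx m_x(\omega,\mathcal C_j)
\approx m_x(\omega,F,X,X')\approx v_x .
\label{bar}
\end{equation}

If $V$ is a function of $A$ and $V'$ is a function of $A'$, the chain rule
gives $I(A;A')\ge I(V;V')+I(A;A'\mid V,V')$. Apply this conditionally on
$(\omega,F)$, first to $(X,X')$ and then successively to $(V_j,V'_j)$. Here
$V_j$ lists $\xi$ at the ends of $e_j,e'_j$ in $B$, and $V'_j$ does the same in
$B'$. We obtain
\begin{equation}
\sum_{j=1}^nI(V_j;V'_j\mid\omega,\mathcal C_j)\le I(A;A'\mid\Omega,F).
\label{chain}
\end{equation}

From now on $j$ is independent and uniform in $\{1,\dots,n\}$. For a pair
$e=(x,y)$, let $p$ be the law of $(\xi_x,\xi_y)$ given
$(\omega,\mathcal C_j)$, with marginals $p_1,p_2$. Let $d(\omega,j,e)$ be the
mean over $\mathcal C_j$ of $\|p-p_1\otimes p_2\|_1$. By (\ref{pin1}),
(\ref{chain}) and Pinsker's inequality,
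\begin{equation}
\E\,d(\omega,j,e_j)\le C\delta,\qquad
\E\,d(\omega,j,e)=\E\,d(\omega,j,e'_j)\le C\delta .
\label{d0}
\end{equation}

Define $d^+(\omega,j,e)$ in the same way, with the same functions $\xi$, but
with the spins drawn from the graph that has $e$ as one more link. Suppose that
$M\ge j$. Let $\omega^-$ arise from $\omega$ by deleting $e_j$ from the
sequence and lowering $M$ by one. Neither $\xi$ nor $W_j$ is defined in terms
of $e_j$, so
\[
d(\omega,j,e_j)=d^+(\omega^-,j,e_j).
\]
Given $M=k\ge j$, the pair $(\omega^-,e_j)$ has the law of $(\omega,e)$ given
$M=k-1$. Also $\Pr(M=k-1)=\Pr(M=k)\,k/2n$. Since $d,d^+\le2$, it follows that
\begin{equation}
\E\,d^+(\omega,j,e)\le\E\,d(\omega,j,e_j)
+2\,\E\Bigl|\frac M{2n}-1\Bigr|+2\Pr(M<n)\le C\delta .
\label{d1}
\end{equation}

\emph{Step 4: the weight of a link factorizes.}
Put $w=\E[\psi_e\mid\omega,\mathcal C_j,\xi_x,\xi_y]$ and
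$Z=\E[\psi_e\mid\omega,\mathcal C_j]$. Adding the link $e$ turns $p$ into
$pw/Z$. The new marginals are $f_1p_1$ and $f_2p_2$, with
$0\le f_1,f_2\le e^{2\beta}$. The law of $\mathcal C_j$ changes by a factor
between $e^{-2\beta}$ and $e^{2\beta}$. Hence (\ref{d0}) and (\ref{d1}) imply
$w\approx Zf_1(\xi_x)f_2(\xi_y)$. Conditioning (\ref{weight}) gives
$w\approx[\xi_x,\xi_y]$, so
\[
[\xi_x,\xi_y]\approx Zf_1(\xi_x)f_2(\xi_y).
\]
By (\ref{d0}) this remains true when $p$ is replaced by $p_1\otimes p_2$. Each
$f_i$ has mean one under $p_i$. Integrating over one or both variables gives
\[
[\xi_x,\bar\xi_y]\approx Zf_1(\xi_x),\qquad
[\bar\xi_x,\xi_y]\approx Zf_2(\xi_y),\qquad
[\bar\xi_x,\bar\xi_y]\approx Z .
\]
These four relations, with (\ref{xi}) and (\ref{bar}), give
$\Gamma_{xy}\approx0$. Pairs inside one block form a fraction $1/K\le\delta$ of
all pairs. Thus, with $x$ and $y$ now ranging over the union of the blocks,
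\begin{equation}
\E\av_{x,y}|\Gamma_{xy}|\le C\delta .\label{off}
\end{equation}

\emph{Step 5: the diagonal.}
Let $\tilde\Gamma$ be $\Gamma$ with the form restricted to monomials of degree
at most $k_0=\log_2(1/\delta)$. By (\ref{trunc}), each entry changes by at most
$C\delta$, and $\tilde\Gamma$ has rank at most $2(k_0+1)^6$. The sum of the
absolute diagonal entries of a matrix is at most its trace norm. That norm is
at most the Frobenius norm times the square root of the rank. The entries are
bounded by $2$, so (\ref{off}) gives
\[
\E\av_x|\Gamma_{xx}|\le C\delta+C(k_0+1)^3\delta^{1/2}\le C\delta^{1/3}.
\]
With $z_x=u_x-v_x$ we have $\Gamma_{xx}=[z_x,z_x][v_x,v_x]-[z_x,v_x]^2$.
Therefore
\[
[z_x,z_x]\ge-e^{4\beta}|\Gamma_{xx}|.
\]
Finally $v_x$ is a conditional expectation of $u_x$, so
$\E[u_x,u_x]-\E[v_x,v_x]=\E[z_x,z_x]$. Averaging over $x$ proves the lemma.
\end{proof}

The last step gives only a one-sided inequality. It is the useful side because
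the links are antiferromagnetic: $[m_x,m_x]$ is smallest when $\sigma_x$ is
known exactly.

\subsection{Iteration over length scales}

\begin{lemma}\label{few}
Let $2<\rho<4$ and $\varepsilon>0$. There is $D_0$, independent of $R$, such
that for $D\ge D_0$ and large $L$ some reading $\alpha$ of at most
$n_L=\exp(C\sqrt{\ln L}\,\ln\ln L)$ probes satisfies
\begin{equation}
\av_{x\in\Lambda}\E\bigl|\sigma_x-\E[\sigma_x\mid\Omega,\alpha]\bigr|^2\le\varepsilon .
\label{recon}
\end{equation}
\end{lemma}

\begin{proof}
Say that $\mathcal P(\ell,S,\eta)$ holds if
$\Delta_B(\Omega,F,X^B_S)\le\eta$ for every square $B\subset\Lambda$ of side
$\ell$ and every separately drawn reading $F$. Apply Lemma~\ref{robust} with
$W$ the list of the roundings of $\phi(\sigma_x)$, $x\in B$. Its entropy is at
most $C\ell^2/\delta$, and it determines each $\phi(\sigma_x)$ to within
$\delta$. By (\ref{lip}),
\begin{equation}
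\mathcal P(\ell,S,C\delta)\quad\text{holds whenever}\quad S\ge\delta^{-5}\ell^2 .
\label{start}
\end{equation}

Next let $K\ge1/\delta$ be a power of four and let $S\ge K\delta^{-7}$. Suppose
that (\ref{dense}) holds for the $K$ blocks of side $\ell$ in every square of
side $\sqrt K\ell$. We claim that
\begin{equation}
\mathcal P(\ell,S,\eta)\ \Longrightarrow\
\mathcal P\bigl(\sqrt K\ell,\ \delta^{-11}S,\ \eta+C\delta^{1/3}\ln K\bigr).
\label{step}
\end{equation}
Let $F_0$ consist of an arbitrary reading and a $\delta^{-11}S$-sample of the
large square. Apply Lemma~\ref{half} for $t=S/2,S/4,\dots,S/K$. This gives
\[
\av_B\Delta_B(\Omega,F_0,F_1,X^B_{S/K})\le\eta+C\delta^{1/3}\ln K .
\]
Together, $F_1$ and the $K$ samples $X^B_{S/K}$ contain at most
$2\delta^{-7}S$ probes. By Lemma~\ref{robust}, adding all of them to
$(\Omega,F_0)$ changes $m$ by at most $C\delta$ in the norm of the large square.
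By the Pythagorean identity for conditional expectations, the same bound holds
when each block receives only $F_1$ and its own sample. Now (\ref{lip}) proves
(\ref{step}).

Let $\ell_*$ be the power of two in $[R,2R)$, and let $\delta_j$ be the power
of two in $(j^{-9}/2,j^{-9}]$. For $j\ge j_0$ put $K_j=4^j$ and
\[
\ell_{j_0}=\ell_*,\quad\ell_{j+1}=2^j\ell_j,\qquad
S_{j_0}=K_{j_0}\delta_{j_0}^{-7}\ell_*^2,\quad S_{j+1}=\delta_j^{-11}S_j .
\]
If $j_0$ is large, then $K_j\ge1/\delta_j$ and, by induction,
$S_j\ge K_j\delta_j^{-7}$ for all $j\ge j_0$. Inside a square of side
$\ell_{j+1}$, Eq.~(\ref{lambda}) gives
\[
\lambda_{xy}\ell_j^4\ge cD\,\ell_*^2\,(\ell_j/\ell_*)^{4-\rho}\,2^{-\rho j}.
\]
Now $\log_2(\ell_j/\ell_*)\sim j^2/2$, whereas $\ln(S_j/\ell_*^2)=O(j\ln j)$,
and neither ratio depends on $R$. Since $\rho<4$, condition (\ref{dense}) holds
at every step once $D$ exceeds a constant that depends only on $j_0$ and
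$\rho$. The loss in step $j$ is at most $Cj^{-2}$. Hence (\ref{start}) and
(\ref{step}) give $\mathcal P(\ell_j,S_j,C/j_0)$ for all $j\ge j_0$.

Given $L$, choose $j$ with $\ell_{j+1}\le L<\ell_{j+2}$. At most $4^{2j+1}$
disjoint squares of side $\ell_j$ cover all but a fraction $2^{1-j}$ of
$\Lambda$. Let $\alpha$ consist of an $S_j$-sample of each. The left side of
(\ref{mmse}) decreases when data are added, so (\ref{recon}) holds for large
$j_0$ and $L$. Since $j=O(\sqrt{\ln L})$, the number of probes is at most
$4^{2j+1}S_j\le n_L$.
\end{proof}

\subsection{Spin glass order parameters}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If no probe of $\alpha$ lies within distance $r$ of $x$, then $\alpha$ is a
noisy function of the spins farther than $r$ from $x$. Jensen's inequality and
(\ref{recon}) give
\[
q(r,L)\ge1-\varepsilon-n_L(2r+1)^2/N .
\]
The last term vanishes as $L\to\infty$, so $q_{EA}\ge1-\varepsilon$.

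The infinite graph is almost surely locally finite. Let $\mu_x(r)$ be the
maximum of $|\langle\sigma_x\rangle|$ over boundary conditions outside the ball
of radius $r$ around $x$. The expected fraction of sites whose ball has a link
leaving $\Lambda$ tends to zero. By periodicity of the disorder law, the
average of $\E\mu_x(r)^2$ over one cell is therefore at least $1-\varepsilon$.
As $r\to\infty$, $\mu_x(r)$ decreases, and by compactness its limit is attained
by a Gibbs state. So a state with a nonzero local moment exists with positive
probability. By ergodicity under translations of cells, this probability is
one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Use Lemma~\ref{few} with a small $\varepsilon$ to be fixed below. The extra
links contain a Poisson process $\Pi$ of uniform pairs in $\Lambda^2$ with mean
number $n=N^2\min\lambda_{xy}/2$, which is of order $L^{4-\rho}$. Pairs with
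$x=y$ are dummy links that shift $H$ by a constant. Let $\omega$ now consist of
$\Omega$, $\Pi$, and the sites and monomials of $\alpha$. Put
\[
V=\frac1n\sum_{e\in\Pi}\frac{h_e}{\psi_e},\qquad
\bar V=\av_{e\in\Lambda^2}\frac{h_e}{\langle\psi_e\rangle}.
\]
For a function $f(\omega,\sigma,\alpha)$, let $f^e$ be its value when $e$ is
added to $\Pi$. Adding $e$ multiplies the Gibbs density by
$\psi_e/\langle\psi_e\rangle$. The Mecke formula for Poisson processes
therefore reads
\begin{equation}
\E[fV]=\av_e\E\bigl[f^eh_e/\langle\psi_e\rangle\bigr].
\label{mecke}
\end{equation}
Taking $f=V$ gives $\E V^2\le\E V\bar V+C/n$. For two replicas
$\av_eh_eh'_e=|Q|^2\le1$, so
\[
\langle\bar V^2\rangle
\le C\Bigl(\av_{e,\tilde e}\langle h_eh_{\tilde e}\rangle^2\Bigr)^{1/2}
=C\langle|Q|^4\rangle^{1/2}\le C\langle|Q|^2\rangle^{1/2}.
\]
Thus $V$ and $\bar V$ have $L^2$ norms at most $C(U_L^{1/4}+n^{-1/2})$.

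Now take $f=\ln\Pr(\alpha\mid\omega)$. Given $\omega$, the reading has at most
$2^{n_L}$ values. Hence $\Pr(-f>n_L+u)\le e^{-u}$, and the $L^2$ norm of $f$ is
at most $Cn_L$. Bayes' formula gives
\[
f^e-f=-\beta h_e-\ln\bigl(e^{3\beta}\langle\psi_e\rangle\bigr)
+\ln\frac{\E[\psi_e\mid\omega,\alpha]}{\psi_e}.
\]
Multiply by $h_e/\langle\psi_e\rangle$ and average. The first term contributes
at most $-\beta/3$, because $\langle\psi_e\rangle\le1$ and
$\av_eh_e^2=|\av_x\sigma_x\otimes\sigma_x|^2\ge1/3$. The second contributes at
most $C\av_e\E|\langle h_e\rangle|\le CU_L^{1/2}$. The third contributes at
most $C\sqrt\varepsilon$, by (\ref{recon}). By (\ref{mecke}) the total equals
$\E[f(V-\bar V)]$. Consequently
\[
\beta/3-C\sqrt\varepsilon\le Cn_L\bigl(U_L^{1/4}+n^{-1/2}\bigr).
\]
Fix $\varepsilon$ so that the left side is at least $\beta_1/6$. Since
$n_Ln^{-1/2}\to0$, we obtain $U_L\ge c\,n_L^{-4}$ for large $L$.
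\end{proof}

\subsection{Energy and the magnetization}

\begin{proof}[Proof of Theorem~\ref{magn}]
For any fixed set $\mathcal E$ of pairs,
\begin{equation}
\E\max_\sigma\Bigl|\sum_{e\in\mathcal E}(J_e-\lambda_e)h_e\Bigr|\le CN\sqrt D .
\label{disc}
\end{equation}
Indeed, each spin component contributes at most the maximum of
$\sum(J_{xy}-\lambda_{xy})s_xs'_y$ over the $4^N$ choices of signs $s,s'$. For
$0<\gamma\le1$, each such sum has exponential moment at most $e^{C\gamma^2DN}$
at $\gamma$. The mean of the maximum is thus at most
$N\ln4/\gamma+C\gamma DN$. Take $\gamma=D^{-1/2}$.

First let $\mathcal E$ be the set of pairs lying in a common cell. On this set
$\lambda_e$ is constant, with sum at least $ND/4$. The Mecke formula gives
\[
\E\bigl[(\lambda_e-J_e)\langle h_e\rangle\bigr]
=\lambda_e\,\E\Bigl[\langle h_e\rangle
-\frac{\langle h_e\psi_e\rangle}{\langle\psi_e\rangle}\Bigr]
\ge\lambda_e\,\beta e^{-2\beta}\,\E\operatorname{Var}h_e ,
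\]
where $\operatorname{Var}$ is the thermal variance. By (\ref{disc}),
\begin{equation}
\av_{e\in\mathcal E}\E\operatorname{Var}h_e\le CD^{-1/2}.\label{var}
\end{equation}

The energy $\langle H\rangle$ vanishes at $\beta=0$ and decreases with $\beta$.
Applying (\ref{disc}) to all pairs therefore gives
$\sum_e\lambda_e\E h_e\le CN\sqrt D$. Let $M_a$ be the mean spin of cell $a$.
The kernel $(1+|a|^2)^{-\rho/2}$ is a summable mixture of Gaussians, so its
Fourier series is bounded below by a positive constant. Hence
$2\sum_e\lambda_eh_e\ge cDR^2\sum_a|M_a|^2-DN/R^2$, and
\begin{equation}
\av_a\E|M_a|^2\le C(D^{-1/2}+R^{-2}).\label{cell}
\end{equation}

Let $e$ and $e'$ be two pairs in the same cell. Some permutation of at most four
sites of that cell maps $e$ to $e'$. It preserves the law of the extra links
and alters a bounded number of native links. So $\E h_e$ equals the mean of
$h_{e'}$ in a measure whose density with respect to the Gibbs measure is at
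most $C$. This gives
$|\E h_e-\E h_{e'}|\le C(\E\operatorname{Var}h_{e'})^{1/2}$.
The average of $h_{e'}$ over the pairs of cell $a$ is
$(R^2|M_a|^2-1)/(R^2-1)$. Averaging over $e'$ and using (\ref{var}) and
(\ref{cell}), we find
\[
\av_{e\in\mathcal E}|\E h_e|\le C(D^{-1/4}+R^{-2}).
\]
Finally, Jensen's inequality over cells gives
$\E|\av_x\eta_x\sigma_x|^2\le R^{-2}+\av_{e\in\mathcal E}|\E h_e|$.
\end{proof}

\subsection{Short links and high temperature}

\begin{proof}[Proof of Theorem~\ref{none}]
Constants may now depend on $D$ and $R$. For (a) we use the method of McBryan
and Spencer \cite{MS}, which was extended to long-range interactions in
\cite{MMR}. Take the site under study as the origin, and let $\theta_z$ be real
and zero for $|z|>r$. Shifting the azimuthal angles of the spins by
$i\theta_z$, about each coordinate axis in turn, gives
\begin{equation}
\bigl|\E[\sigma_0\mid\Omega,(\sigma_z)_{|z|>r}]\bigr|\le2e^{-\theta_0+\beta G},
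\qquad G=\sum_{(z,w)\in\Omega}\bigl(\cosh(\theta_z-\theta_w)-1\bigr).
\label{ms}
\end{equation}
We label each link so that $|z|\le|w|$. The case $D=0$ is covered by any
$\rho>4$.

For $\rho\ge4$ take $\theta_z=A\,(1-\ln\ln(|z|+e)/\ln\ln(r+e))_+$ with $A>0$
fixed. With $u=|z|+e$ we have
\[
\ln\ln(|w|+e)-\ln\ln u\le\frac{\ln(1+|w-z|/u)}{\ln u},\qquad
\sum_{w\ne z}\frac{\ln^2(1+|w-z|/u)}{|w-z|^4}\le\frac{C\ln u}{u^2}.
\]
Summing over $|z|\le r$ gives $\E G\le CA^2e^A/\ln\ln(r+e)$. So $G\to0$ in
probability, uniformly in the site and in $L$. Hence $q_{EA}\le4e^{-2A}$ for
every $A$.

For $\rho>4$ take $\theta_z=\gamma\,(\ln(r/\max(|z|,\sqrt r)))_+$ with
$0<\gamma\le1$. A link with $|w|>\sqrt r$ and $|w-z|\ge|w|/2$ exists with
probability at most $Cr^{(4-\rho)/2}$. Every other link that contributes to $G$
has $|w|\le2r$ and $|\theta_z-\theta_w|\le2\gamma|w-z|/|w|\le\gamma$. By the
Poisson moment formula, the total contribution $G'$ of those links satisfies
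$\E e^{2\beta G'}\le r^{C\gamma^2}$. Then (\ref{ms}) gives
\[
q(r,L)\le Cr^{(4-\rho)/2}+4r^{-\gamma+C\gamma^2}.
\]
Choose $\gamma$ small, and use $U_L\le q(r,L)+(2r+1)^2/N$ with $r=\sqrt L$.

For (b), expand $e^{\beta(1-h_e)}=1+(e^{\beta(1-h_e)}-1)$ on every link, and
call a link open when the second term is chosen. Given the open links, the
clusters are independent and each is rotation invariant. The open links are
dominated by percolation with probability $1-e^{-2\beta}$. The mean
coordination is bounded, so for small $\beta$ the expected number of open
self-avoiding paths from a site is bounded by a convergent geometric series.
This bounds $\chi_{SG}$. The contribution of paths reaching distance $r$ bounds
$q(r,L)$ and tends to zero as $r\to\infty$.
\end{proof}

\section{Summary and Conclusion}

We have determined which power-law rewirings of the square lattice can freeze a
Heisenberg antiferromagnet with identical couplings. For $\rho\ge4$ no density
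of extra links does so at positive temperature. For every $2<\rho<4$ and every
temperature a finite density does, and the frozen pattern can be nearly
orthogonal to every periodic order. The negative finding of \cite{Source}
therefore reflects the short range of its links. The proof of
Theorem~\ref{main} uses the native lattice only through its independence from
the extra links, and Lemma~\ref{few} needs only a lower bound on
$\lambda_{xy}$.

Three points remain open. The density $D_0$ is uniform only on compact
temperature intervals, so we do not reach zero temperature at fixed $D$.
Theorem~\ref{magn} makes the magnetizations small but does not show that they
vanish. Finally, we prove $q_{EA}>0$ and $U_L=L^{-o(1)}$, but not the bound
$\inf_LU_L>0$ that is known for Gaussian Ising couplings \cite{Franz}.

\begin{thebibliography}{99}
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965 (1975).
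\bibitem{Bartolozzi} M. Bartolozzi, T. Surungan, D. B. Leinweber and
A. G. Williams, Phys. Rev. B {\bf 73}, 224419 (2006).
\bibitem{SFN} T. Surungan, F. P. Zen and A. G. Williams,
J. Phys.: Conf. Ser. {\bf 640}, 012001 (2015).
\bibitem{Herrero} C. P. Herrero, arXiv:0804.1694.
\bibitem{Source} T. Surungan, Bansawang BJ and D. Tahir, arXiv:1510.03825.
\bibitem{IsingRewired} T. Surungan {\it et al.}, arXiv:1804.09453.
\bibitem{KAS} G. Kotliar, P. W. Anderson and D. L. Stein,
Phys. Rev. B {\bf 27}, 602 (1983).
\bibitem{Leuzzi} L. Leuzzi, G. Parisi, F. Ricci-Tersenghi and
J. J. Ruiz-Lorenzo, Phys. Rev. Lett. {\bf 101}, 107203 (2008).
\bibitem{Sharma} A. Sharma and A. P. Young, Phys. Rev. B {\bf 83}, 214405 (2011).
\bibitem{Franz} S. Franz, arXiv:2612.43423.
\bibitem{OO} M. Okuyama and M. Ohzeki, {\it Existence of a spin-glass phase in
Ising spin glasses with long-range interactions in arbitrary dimensions},
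preprint (2026), as described in \cite{Franz}.
\bibitem{FPR} S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081.
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133 (1966).
\bibitem{Montanari} A. Montanari, Eur. Trans. Telecommun. {\bf 19}, 385 (2008).
\bibitem{RT} P. Raghavendra and N. Tan, in {\it Proc. 23rd ACM--SIAM Symposium
on Discrete Algorithms} (2012), p. 373.
\bibitem{CKPZ} A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborov\'a,
Adv. Math. {\bf 333}, 694 (2018).
\bibitem{AC} M. Aizenman and P. Contucci, J. Stat. Phys. {\bf 92}, 765 (1998).
\bibitem{GG} S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{MS} O. A. McBryan and T. Spencer,
Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{MMR} A. Messager, S. Miracle-Sol\'e and J. Ruiz,
Ann. Inst. H. Poincar\'e A {\bf 40}, 85 (1984).
\end{thebibliography}
\end{document}
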